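\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ara}{\operatorname{ara}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
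\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\wL}{\widetilde{L}}

\title[Arithmetic rank of space curves]{Arithmetic Rank of Space Curves\\ after Adjoining a Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subseteq S$ be the homogeneous ideal of a smooth connected curve in $\PP^3$ over an algebraically closed field of characteristic zero. We prove that $IS[T]+(T)$ is the radical of an ideal generated by three elements. Thus the affine cone over every such curve is a set-theoretic complete intersection in $\bA^5$, and arithmetic rank equals cohomological dimension for every smooth curve in a hyperplane of $\PP^4$.
\end{abstract}

\subjclass[2020]{Primary 14M10; Secondary 13D45, 14H50}

\maketitle

\section{Introduction}\label{intro}

All rings in this paper are commutative and Noetherian, and $K$ is an algebraically closed field of characteristic zero.

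For an ideal $I$ of a ring $R$, the \emph{arithmetic rank} $\ara(I)$ is the least number of elements that generate $I$ up to radical, and the \emph{cohomological dimension} $\cd(I)$ is the largest $i$ with $H^i_I(R)\neq0$. One has $\operatorname{ht}(I)\le\cd(I)\le\ara(I)$, and $I$ is a \emph{set-theoretic complete intersection} if the outer terms agree. When $\cd(I)=\ara(I)=c$, the top local cohomology module $H^c_I(R)$ comes by base change from a polynomial ring in $c$ variables. Hochster and Jeffries \cite{HJ} use this to show that it is faithful if $R$ is a domain of prime characteristic.

Deciding which ideals satisfy $\cd(I)=\ara(I)$ is hard. The oldest test case is the ideal $I$ of a curve $C\subseteq\PP^3_K$ in the coordinate ring $S$ of $\PP^3_K$. Here the following is known.
\begin{itemize}
\item $\ara(I)\le3$, even with homogeneous equations \cite{Kne,EE};
\item $\cd(I)=2$ if $C$ is connected, and $\cd(I)=3$ otherwise \cite[Theorem~7.5]{Har68};
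\item For connected $C$, whether two given forms define $C$ can be read off from their action on the top local cohomology module $H^2_I(S)$ \cite{Hel,HP};
\item If $C$ is smooth, its part in any affine chart is defined by two equations \cite{Fe75,Szp}.
\end{itemize}
This leaves the following question, which we state in a strong and a weak form.

\begin{question}\label{mainqu}
Let $I\subseteq S$ be the ideal of a smooth connected curve in $\PP^3_K$.
\begin{enumerate}[(a)]
\item\label{qu-a} Is $\ara(I)=2$?
\item\label{qu-b} Is $\ara\big(IS[T]+(T)\big)=3$, where $T$ is a new variable?
\end{enumerate}
\end{question}

A positive answer to (\ref{qu-a}) gives one to (\ref{qu-b}). If the equations are required to be homogeneous, (\ref{qu-a}) is the classical problem on space curves that goes back to Kronecker; see \cite{Lyu,HP} for its history. In prime characteristic, Cowsik and Nori \cite{CN} showed that all affine curves are set-theoretic complete intersections. Hartshorne \cite{Har79} and Ferrand \cite{Fe79} treated certain projective curves, namely a family of monomial curves and the curves with a cuspidal projection. These proofs use the Frobenius map. In characteristic zero, the published positive results that we know of concern special curves, such as arithmetically Cohen--Macaulay monomial curves \cite{RV}. For a general curve, the best bound we know of for (\ref{qu-b}) is the bound $4$ that follows from \cite{Kne}.

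We answer Question~\ref{mainqu}(\ref{qu-b}) affirmatively, with no restriction on the degree or genus of the curve (Theorem~\ref{maintheorem}). It follows that:
\begin{enumerate}[(i)]
\item $\ara=\cd$ for the ideal of every smooth curve that lies in a three-dimensional linear subspace of $\PP^n_K$, $n\ge4$ (Corollary~\ref{maincor});
\item the homogeneous coordinate ring of every smooth connected space curve is the reduced ring of a complete intersection (Corollary~\ref{cor-ci}).
\end{enumerate}
We do not settle Question~\ref{mainqu}(\ref{qu-a}), and our three equations are not homogeneous. The gap between the two forms of the question is discussed in \S\ref{stability}.

The proof begins, as do those in \cite{CN,Fe79}, by projecting $C$ to a plane curve, and we project from a point of $C$. The new variable separates the branches of the projection. The cone over $C$ then becomes a divisor on a threefold in $\bA^5$, and this divisor contains the singular locus of the threefold. We define the threefold by three equations, one more than its codimension. We then deform them to finite order in a parameter $t$ so that their common zeros disappear, and substitute for $t$ a high power of the equation of the divisor. The undeformed equations combine Cayley's representation of a curve by a cone and a monoid with devices from \cite{Kne,EE,SV}, and the deformation is built on an affine bundle in the manner of Jouanolou's trick. We also rely on a theorem of Andr\'e, Corvaja and Zannier on torsion points \cite{ACZ} and on a theorem of Boraty\'nski \cite{Bor}.

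\section{Main results}\label{main}

Let $C\subseteq\PP^3_K$ be a smooth connected curve with ideal $I\subseteq S$. A plane curve is a complete intersection, so we assume that $C$ spans $\PP^3$. We start with two geometric lemmas.

\begin{lemma}\label{projection}
Let $\pi\colon C\to\PP^2$ be the projection from a general point $p\in C$, and let $C'$ be its image. Then $\pi$ is unramified and birational onto $C'$. At each point $q\in C'$ there are formal coordinates $x,y$ and an integer $m\in\{1,2\}$ such that the branches of $C'$ are
\[ y=c_ax^m+O(x^{m+1}),\qquad 1\le a\le\mu, \]
with distinct constants $c_a$.
\end{lemma}

\begin{proof}
Only finitely many tangent lines of $C$ meet $C$ at a second point \cite[Theorem~3.1]{Kaj}. So $p$ lies on no tangent line but its own, and that line meets $C$ nowhere else. Also, $p$ is not a flex. Hence $\pi$ is unramified and $\pi^{-1}(\pi(p))=\{p\}$, so $\pi$ is birational. At a smooth point of $C'$ we take $m=1$.

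Let $q_1,\dots,q_\mu$ be the points over a singular point of $C'$. They lie on a line $\Lambda$ through $p$ that is nowhere tangent to $C$. A general $p$ belongs to only finitely many such tuples. So $(p,q_1,\dots,q_\mu)$ is a general member of a one-parameter family of collinear tuples, which we parametrize by a local parameter $\theta$ at $p$. Represent the moving points by vectors $P$ and $Q_a=Q+\gamma_aP$ in $K[[\theta]]^4$, where the $\gamma_a(0)$ are distinct. The branches of $C'$ are the images of the $Q_a(\theta)$ modulo $P(0)$.

If $P,Q,P',Q'$ are independent at $\theta=0$, the branches have the distinct tangent directions $Q'+\gamma_aP'$, and we take $m=1$. Otherwise these vectors are dependent for all $\theta$, by generality. Subtracting a multiple of $P$ from $Q$ and rescaling, we may then assume that $Q'$ is a multiple of $P$. Since $\Lambda$ is not tangent at $q_a$, we have $\gamma_a(0)\neq0$.

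In this case $P,P',P'',Q$ are independent at $\theta=0$. For if not, then by generality $Q=\alpha_0P+\alpha_1P'+\alpha_2P''$ for all $\theta$. Differentiating and using the independence of $P,P',P'',P'''$ gives $\alpha_2=\alpha_1=0$, which is absurd. Modulo $P(0)$ we now have
\[ Q_a(\theta)=Q(0)+\big(\gamma_a(0)\theta+O(\theta^2)\big)P'(0)+\tfrac12\gamma_a(0)\theta^2P''(0)+O(\theta^3). \]
So the branches are $y=x^2/(2\gamma_a(0))+O(x^3)$, and we take $m=2$.
\end{proof}

\begin{lemma}\label{torsion}
Let $B$ be a set of $r\ge1$ points of $\PP^2_K$, and let $d\ge r+3$. In the linear system of curves of degree $d$ through $B$, there is a Zariski dense set of smooth curves $Y$ on which some positive multiple of the divisor $B$ is cut out by a form.
\end{lemma}

\begin{proof}
For each fixed multiple the condition is constructible, so we may assume that $K=\mathbb C$. We use the main theorem of \cite{ACZ}, obtained with Gao. Let $\mathcal A\to V$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth complex variety. Suppose that it has no endomorphisms other than $\mathbb Z$ on any finite cover, and that the image of $V$ in the moduli space $\mathcal A_g$ has dimension at least $g$. The theorem says that every non-torsion section then takes torsion values on a dense subset of $V$.

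Let $V$ be the set of smooth members of our linear system and $\mathcal A$ the family of their Jacobians. The system is very ample on the blowup of $B$, which is a rational surface. So the monodromy is Zariski dense in the symplectic group \cite[Th\'eor\`eme~5.10]{Del}, and the condition on endomorphisms holds. Isomorphic smooth plane curves of degree $d\ge4$ are projectively equivalent. By Torelli's theorem, the image of $V$ in $\mathcal A_g$ therefore has dimension at least
\[ d(d+3)/2-r-8=g+3d-r-9\ge g. \]
Thus the section $\cO_Y(dB)\otimes\cO_Y(-r)$, whether or not it is itself torsion, takes torsion values on a dense set. Since plane curves are projectively normal, the corresponding multiple of $B$ is cut out by a form.
\end{proof}

Fix $p$ as in Lemma~\ref{projection}, and write $S=K[x_0,x_1,x_2,z]$ with $p=(0:0:0:1)$. Let $s\in K[x_0,x_1,x_2]$ be the equation of $C'$, let $\delta\ge2$ be its degree, and let $H=\pi^*\cO(1)$. Then $\deg H=\delta$ and $\cO_C(1)=H(p)$.

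Given $e\ge1$, we grade $A=K[x_0,x_1,x_2,T]$ by $\deg x_i=1$ and $\deg T=e$, and set $\fn=(x_0,x_1,x_2)$. The quotient $\cY$ of $\Spec A\smallsetminus V(\fn)$ by $\mathbb G_m$ is the total space of $\cO_{\PP^2}(e)$. A section $\rho\in H^0(C,H^e)$ lifts $\pi$ to a map $C\to\cY$. In local computations on $\cY$ we trivialize $\cO(1)$ and regard forms as functions.

The next proposition gives three equations for $C$ in $\cY$. Condition (\ref{c3}) says that they can be deformed to have no zeros near the points where they fail to generate the ideal of $C$. Condition (\ref{c4}) will allow us to glue these deformations.

\begin{proposition}\label{triple}
Let $L_0\in\Pic^0(C)$ and $L=L_0\otimes H^{2\delta}$. There exist an integer $e$, which may be taken arbitrarily large, and a section $\rho$ that embeds $C$ in $\cY$, say with homogeneous prime $\fp\subseteq A$. There also exist a triple $\bg=(g_1,g_2,g_3)$ of homogeneous elements of $A$, an integer $n\ge1$, and an effective divisor $\Delta$ on $C$ such that the following hold.
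\begin{enumerate}[\rm(1)]
\item\label{c1} The radical of $(g_1,g_2,g_3)$ is $\fp$.
\item\label{c2} At each point of $C$ outside $\Delta$, the ideal of $C$ is generated by $g_2,g_3$.
\item\label{c3} For each point $b$ of $\Delta$ there are triples $\ba_b(t),\bff_b(t)$ in $\widehat{\cO}_{\cY,b}[t]$ with
\[ \bff_b(0)=\bg\qquad\text{and}\qquad \ba_b(t)\cdot\bff_b(t)=t^n, \]
such that the first entry of $\ba_b(0)$ vanishes on $C$ to order exactly $\ord_b\Delta$.
\item\label{c4} $L^n\cong\cO_C(\Delta)\otimes H^{\deg g_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an auxiliary plane curve.} Put $\ell=\delta+2$, and choose $M\in\Pic^0(C)$ with $M^\ell\cong L_0$. The line bundle $H^\delta\otimes M^{\ell+1}$ has degree $\delta^2$, which is more than twice the genus of $C$, so it is very ample. Let $B$ be a general divisor in its linear system, regarded also as a set of $\delta^2$ smooth points of $C'$.

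By Lemma~\ref{torsion} there is a smooth curve $Y=V(u)$ of degree $\delta\ell$ through $B$ that meets $C'$ transversally at smooth points, together with a form $v$ that cuts out a multiple of $B$ on $Y$. Replacing $v$ by a power, we may assume that $\deg v=j\delta$, where $j\ge2$ may be taken arbitrarily large. By B\'ezout's theorem, $\Div_Y(v)=j\ell B$.

\emph{Step 2: the embedding.} For $q\in C'$, let $J_q=(x^m,y)$ in the notation of Lemma~\ref{projection}. This is the maximal ideal $\fm_q$ if $q$ is a smooth point, and it has order $m$ on each branch. Let $\omega$ be a general form of large degree that lies in $J_q$ at every singular point. Then $\Sigma=V(\omega)\cap C'$ contains the singular points and misses $Y$, and $\omega$ has order exactly $m$ on each branch at each $q\in\Sigma$. In particular, $\omega$ is a minimal generator of $J_q$.

Now take $j$ large, and define $e$ by
\begin{equation}\label{degrees}
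e+\deg\omega+\deg u=2j\delta .
\end{equation}
Choose a form $\beta$ of degree $e+\deg\omega$ that is divisible by $u^2$ and satisfies $(\omega,\beta)=J_q$ for all $q\in\Sigma$. Put
\[ \rho=\beta/\omega\in H^0(C,H^e)\qquad\text{and}\qquad F=\omega T-\beta . \]
Let $\rho_a(x)$ be the expansion of $\rho$ on the $a$th branch at $q\in\Sigma$. The values $\rho_a(0)$ are the images of the $c_a$ under a M\"obius transformation, so they are distinct. Hence $\rho$ embeds $C$ in $\cY$.

\emph{Step 3: a monic equation.} Let $k$ be a common multiple of the numbers of branches $\mu$ at the points of $\Sigma$. Choose $\nu\ge2k$ so large that a local function on $C$ that vanishes to order $\nu-2k$ at the points over $\Sigma$ descends to $C'$. Neither $k$ nor $\nu$ depends on $j$. For $q\in\Sigma$ put
\[ G_q=\prod_{a=1}^{\mu}\big(T-\rho_a(x)\big)^{k/\mu}. \]
As $e$ is large, there is a homogeneous $G_1\in A$, monic of degree $k$ in $T$, with $G_1\equiv T^k$ modulo $u^2$ and $G_1\equiv G_q$ modulo $\fm_q^\nu$ for all $q\in\Sigma$. The section $G_1(\rho)$ on $C$ is divisible by $u^2$ and vanishes to order at least $\nu$ over $\Sigma$. So $G_1(\rho)/(u^2\omega^k)$ descends to $C'$, and it is the restriction of a form $w\in K[x_0,x_1,x_2]$. Then $G=G_1-u^2\omega^kw$ vanishes on $C$.

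\emph{Step 4: the triple.} Define
\[ g_1=G,\qquad g_2=uF+s^jv,\qquad g_3=su,\qquad n=kj(\ell+1), \]
\[ \Delta=k\big(\Div_C(\omega)+(j+1)\Div_C(u)+j\ell B\big). \]
The element $g_2$ is homogeneous by \eqref{degrees}, and each $g_i$ lies in $\fp$.

Consider a common zero of the $g_i$. If it lies in $V(\fn)$, it is the origin, since $G$ is monic. Otherwise $s=0$ there, because $s\ne0$ would force $u=v=0$, whereas $V(u,v)=B\subseteq C'$. If $u\omega\neq0$, then $F=0$, and so $T=\rho$. Over $q\in\Sigma$, the roots of $G$ are the $\rho_a(0)$. Over a point of $Y\cap C'$ we have $G=T^k$ and $\rho=0$. This proves (\ref{c1}). Where $u\omega\ne0$ we have $(g_2,g_3)=(F,s)$, which gives (\ref{c2}).

Since $\deg g_1=ke$, equation \eqref{degrees} gives
\[ \cO_C(\Delta)\otimes H^{ke}\cong\big(H^{2\delta+\delta\ell}\otimes\cO_C(\ell B)\big)^{kj}\cong\big(H^{2\delta}\otimes M^{\ell}\big)^{kj(\ell+1)}. \]
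This is (\ref{c4}).

\emph{Step 5: the local deformations.} Let $b$ be a point of $\Delta$. We claim that in $\widehat\cO_{\cY,b}$ there are elements $g_1'\equiv g_1$ modulo $(g_2,g_3)$ and $g_2'\equiv g_2$ modulo $(g_3)$, and that there is a divisor $n_b$ of $n$, such that
\begin{equation}\label{relation}
g_3^{n_b}=\alpha_1g_1'+\alpha_2g_2'\qquad\text{with}\qquad \ord_b(\alpha_1|_C)=\ord_b\Delta .
\end{equation}

Suppose first that $b$ lies on the $a$th branch over $q\in\Sigma$. Then $u$ is a unit, and we take $g_2'=uF$. Since $(\omega,\beta)=(x^m,y)$, the surface $F=0$ is, near $b$, the chart $y=x^mT'$ of the blowup of $J_q$. Here $T'$ is a M\"obius transform of $T$. So this surface is smooth at $b$, with coordinates $x$ and $\tau=T-\rho_a(x)$, and $C$ is defined on it by $\tau=0$.

On this surface $s$ is a unit times $x^{m\mu}\tau$, and $G_q$ is a unit times $\tau^{k/\mu}$. The difference $G-G_q$ lies in the ideal generated by $\omega^k$ and $\fm_q^\nu$, so it is divisible by $x^{m\mu}$. It also vanishes on $C$, so it is divisible by $s$. Thus we may take $g_1'$ to be a unit times $\tau^{k/\mu}$. Then \eqref{relation} holds with $n_b=k/\mu$ and with $\alpha_1$ a unit times $x^{mk}$.

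Suppose next that $b$ lies over $Y\cap C'$. Then $\omega$ is a unit, and $u$, $s$, $\tau=T-\beta/\omega$ are coordinates at $b$. Put $j_b=j(\ell+1)$ if $b\in B$, and $j_b=j$ otherwise. Modulo $su$, the element $s^jv$ equals $\kappa s^{j_b}$ for a unit $\kappa$. So we may take $g_2'=u\omega\tau+\kappa s^{j_b}$. As $G\equiv T^k\equiv\tau^k$ modulo $u^2$, we have
\[ G-\tau^k\in(u^2)\cap(s,\tau)=u^2(s,\tau)\subseteq(g_2',g_3). \]
So we may take $g_1'=\tau^k$. Now $s^{kj_b}\equiv(-u\omega/\kappa)^k\tau^k$ modulo $g_2'$. Hence \eqref{relation} holds with $n_b=kj_b$ and with $\alpha_1$ a unit times $u^{k(j_b+1)}$. This proves the claim.

Put $t_b=t^{n/n_b}$. By \eqref{relation},
\[ t^n=\alpha_1g_1'+\alpha_2g_2'-\Big(\sum_{i=0}^{n_b-1}g_3^i\,t_b^{\,n_b-1-i}\Big)(g_3-t_b). \]
The triple $(g_1',g_2',g_3)$ is obtained from $\bg$ by a unipotent triangular matrix. Let $\bff_b$ be the result of applying the inverse matrix to $(g_1',g_2',g_3-t_b)$. The last identity then reads $t^n=\ba_b\cdot\bff_b$, and the first entry of $\ba_b$ is $\alpha_1$. This is (\ref{c3}).
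\end{proof}

We now bring back the variable $z$. Fix data as in Proposition~\ref{triple}, with $e$ so large that every section of $\cO_C(e)$ is the restriction of a form. Let $R=A[z]=S[T]$. Let $\sigma$ be the canonical section of $\cO_C(p)$, and let $\zeta\in H^0(C,H(p))$ be the restriction of $z$. Choose a form $\tilde\rho\in S$ that restricts to $\rho\sigma^e$, and put
\[ Z=V(I,\,T-\tilde\rho)\subseteq\Spec R=\bA^5 . \]
An automorphism of $\bA^5$ carries $V(I,T)$ to $Z$, so it is $Z$ that we must define by three equations. It is the union of the $z$-axis $V(\fn,T)$, which is the line over $p$, and the zero locus of $z\sigma-\zeta$ on $V(\fp R)\smallsetminus V(\fn)$.

Choose $m_0$ with $\fp^{m_0}\subseteq(g_1,g_2,g_3)$, and put $h=2(m_0(n+1)+1)$. Since $\fp$ has height two, the theorem of \cite{ELS} on symbolic powers gives
\begin{equation}\label{symbolic}
\fp^{(h)}\subseteq\fp^{m_0(n+1)+1}.
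\end{equation}
Let $W\subseteq\cY$ be the subscheme defined by the $h$th power of the ideal sheaf of $C$. Put
\[ \overline R=(A/\fp^{(h)})[z]\qquad\text{and}\qquad U=\Spec\overline R\smallsetminus V(\fn). \]
Then $U$ is the product of $\bA^1$ and the punctured cone over $W$. We use the same symbol for a line bundle $\mathcal L$ on $W$ and for its pullback to $U$. The pullback of $\cO(1)$ is trivial, and $\Gamma(U,\mathcal L)$ consists of the polynomials in $z$ with coefficients in $\bigoplus_iH^0(W,\mathcal L(i))$. Every line bundle on $C$ extends to $W$, since $W$ is one-dimensional. Fix an extension $\wL$ of $L$, and fix an integer $c\ge1$ such that:
\begin{enumerate}[(A)]
\item\label{A} $\fn^c\,\Gamma(U,\cO_U)\subseteq\overline R$;
\item\label{B} $H^0(W,\mathcal L)\to H^0(C,\mathcal L|_C)$ is onto whenever $\deg\mathcal L|_C\ge c$.
\end{enumerate}
Such a $c$ exists because $H^1_\fn(A/\fp^{(h)})$ has finite length, and because the ideal of $C$ in $W$ is filtered by vector bundles on $C$.

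Let $\Pi=\cO_C(\delta p)\otimes H^{-1}\in\Pic^0(C)$ and $\phi=(z\sigma-\zeta)^\delta$. Then $\phi$ is a section of $\Pi$ over $U_{\mathrm{red}}$ with zero locus $Z\cap U$. The key point is that all the coefficients of $\phi^N$, including the leading one, are sections of line bundles on $C$ of degree at least $\delta N$.

For a line bundle $\mathcal L$ of large degree on $C$, we have $H^0(\mathcal L)=\sum_ix_iH^0(\mathcal L\otimes H^{-1})$. Combining this with (\ref{B}), we find an integer $N_1\ge1$, an extension $\mathcal P$ of $\Pi^{N_1}$ to $W$, and a section
\[ \lambda=x_0\lambda_0+x_1\lambda_1+x_2\lambda_2,\qquad \lambda_i\in\Gamma(U,\mathcal P), \]
that restricts to $\phi^{N_1}$. Let $U_\lambda\subseteq U$ be the locus where $\lambda\neq0$. Let $\mathbb V$ be the total space of $\wL$ over $U_\lambda$, and let $t\in\Gamma(\mathbb V,\wL)$ be the tautological section.

\begin{lemma}\label{gluing}
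There are a triple $\ba$ in $\Gamma(\mathbb V,\wL^n)$, a triple $\bff^+$ in $\Gamma(\mathbb V,\wL^{-1})$, and a section $\epsilon\in\Gamma(\mathbb V,\wL^{-1})$ such that
\begin{equation}\label{identity}
\ba\cdot(\bg+t\,\bff^+)=t^n(1-t\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
On $U_\lambda$ we have $1=\sum x_i(\lambda_i/\lambda)$, and each of the open sets $U_\lambda\cap\{x_i\ne0\}$ is affine. Hence $U_\lambda$ is affine, and so is $\mathbb V$.

Let $\mathcal E=\bigoplus_i\wL^n(-\deg g_i)$, and let $\mathcal K$ be the kernel of $\bg\colon\mathcal E\to\wL^n$ on $W$. By (\ref{c2}), a relation among the images of $g_1,g_2,g_3$ in the conormal bundle of $C$ is determined by its first entry. By (\ref{c4}), there is a rational section $\br$ of $\mathcal E|_C$ that is such a relation and whose first entry has divisor $\Delta$. Outside $\Delta$, condition (\ref{c2}) shows that $\br$ lifts locally to $\mathcal K$.

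Trivialize $\wL$ near each point $b$ of $\Delta$. By (\ref{c3}), the triple $\ba_b(0)$ lies in the completed stalk of $\mathcal K$, and $\br$ is a unit times its restriction to $C$. This unit is the restriction of $\gamma^{-n}$ for some unit $\gamma\in\widehat\cO_{\cY,b}$. Replacing $\ba_b(t)$ and $\bff_b(t)$ by $\gamma^{-n}\ba_b(\gamma t)$ and $\bff_b(\gamma t)$, we may assume that $\ba_b(0)$ restricts to $\br$.

Let $\fb\subseteq\cO_W$ be the ideal of the support of $\Delta$, and put $\nu=hn\deg\Delta$. The section $\br$ and the triples $\ba_b(0)$ define a global section of the image of
\[ \mathcal K\longrightarrow\mathcal E|_C\oplus\mathcal E/\fb^\nu\mathcal E, \]
as one checks on completed stalks. Since $U_\lambda$ is affine, the pullback of this section lifts. We obtain a triple $\ba_0$ over $U_\lambda$ with $\ba_0\cdot\bg=0$ that restricts to $\br$ and is congruent to each $\ba_b(0)$ modulo $\fb^\nu$. Lifting the coefficients of the positive powers of $t$ in the same way, we obtain triples
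\[ \ba=\ba_0+t\,\ba^+\qquad\text{and}\qquad\bg+t\,\bff' \]
over $\mathbb V$ that are congruent to $\ba_b(t)$ and $\bff_b(t)$ modulo $\fb^\nu$ over each $b$. Consequently
\[ t^n-\ba\cdot(\bg+t\,\bff')=t\,\xi\qquad\text{with}\qquad\xi\in\Gamma(\mathbb V,\fb^\nu\wL^{n-1}). \]

The first entry of $\br$ has divisor $\Delta$, and the $h$th power of the ideal of $C$ in $W$ is zero. So the ideal $(\ba_0)$ generated by the entries of $\ba_0$ contains $\fb^{h\deg\Delta}$. Therefore
\[ \fb^\nu\subseteq(\ba_0)^n\subseteq(\ba)+(t^n). \]
Since $\mathbb V$ is affine, we can write $\xi=\ba\cdot\bff''+t^n\epsilon$. Take $\bff^+=\bff'+\bff''$.
\end{proof}

The entries of $\ba$ and $\bff^+$, and also $\epsilon$, are polynomials in $t$ whose coefficients are sections of powers of $\wL$ over $U_\lambda$. Choose $D\ge0$ such that all these coefficients extend to $U$ after multiplication by $\lambda^D$, and put
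\[ E=(n+2)D+c+1 . \]

\begin{lemma}\label{substitution}
Suppose that $L_0\cong\Pi^N$ with $N\ge EN_1+c$. Then there are $f_1,f_2,f_3\in R$ such that $Z$ is an open and closed subset of $V(f_1,f_2,f_3)$.
\end{lemma}

\begin{proof}
By (\ref{B}), the section $\phi^{N-EN_1}$ extends to a section $t'\in\Gamma(U,\wL\otimes\mathcal P^{-E})$. We substitute $t=\lambda^Et'$ in \eqref{identity}. The scheme $U$ has a single associated point, so identities on $U_\lambda$ between sections over $U$ hold on $U$.

Say that a function on $U$ is \emph{divisible} by a section of a line bundle if it is the product of that section and a section of the dual bundle over $U$. A function divisible by $\lambda^i$ lies in $\fn^i\,\Gamma(U,\cO_U)$. By (\ref{A}), it lies in $\overline R$ if $i\ge c$, and in $\fn\overline R$ if $i>c$.

Let $\overline\ft$ be the set of functions on $U$ that are divisible by $\lambda^{E-D}t'$. As $E-D>c$, this is an ideal of $\overline R$ contained in $\fn\overline R$. Line bundles on the quasi-affine scheme $U$ are globally generated, so the zero locus of $\overline\ft$ on $U$ is that of $\phi$. Hence the preimage $\ft\subseteq R$ of $\overline\ft$ satisfies $V(\ft)=Z$.

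By the choice of $D$, the entries of $t\,\bff^+$ and the function $t\epsilon$ lie in $\overline\ft$. Lift $\bg+t\,\bff^+$ to a triple $\bff=(f_1,f_2,f_3)$ in $R$, and lift $t\epsilon$ to $\varepsilon\in\ft$. Then $f_i-g_i\in\ft$, and so each $f_i$ vanishes on $Z$.

Let $\xi$ be a product of $n+1$ elements of $\overline\ft$. Since $(n+1)(E-D)\ge nE+D+c$, we can write $\xi=\lambda^{D+c}t^n\psi$ for a section $\psi$ of a line bundle over $U$. By \eqref{identity},
\[ (1-\varepsilon)\,\xi=(\lambda^{D+c}\psi\,\ba)\cdot\bff . \]
The entries of $\lambda^{D+c}\psi\,\ba$ are functions divisible by $\lambda^c$, so they lie in $\overline R$. Thus
\[ (1-\varepsilon)\,\ft^{n+1}\subseteq(f_1,f_2,f_3)+\fp^{(h)}R . \]

Let $O$ be the local ring of $R/(f_1,f_2,f_3)$ at a point of $Z$. In $O$ the element $1-\varepsilon$ is a unit, and $\fp^{m_0}O\subseteq(g_1,g_2,g_3)O\subseteq\ft O$. Using \eqref{symbolic}, we get
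\[ \fp^{m_0(n+1)}O\subseteq\ft^{n+1}O\subseteq\fp^{(h)}O\subseteq\fp^{m_0(n+1)+1}O . \]
By Nakayama's lemma all these ideals are zero. In particular $\ft O$ is nilpotent, so $V(f_1,f_2,f_3)$ coincides with $Z$ in a neighborhood of each point of $Z$.
\end{proof}

The bound in Lemma~\ref{substitution} depends on $L_0$. To prove the main theorem, we make it uniform along the powers of $\Pi$.

\begin{theorem}\label{maintheorem}
Let $K$ be an algebraically closed field of characteristic zero, and let $I\subseteq S$ be the homogeneous ideal of a smooth connected curve in $\PP^3_K$. Then $IS[T]+(T)$ is the radical of an ideal of $S[T]$ generated by three elements.
\end{theorem}

\begin{proof}
Let $\Theta\subseteq\Pic^0(C)$ be the Zariski closure of $\{\Pi^N\mid N\ge1\}$. It is a closed subsemigroup of an algebraic group, and hence a subgroup. By translation, $\{\Pi^N\mid N\ge N_0\}$ is dense in $\Theta$ for every $N_0$.

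Let $K'$ be an algebraic closure of the function field of the identity component $\Theta^\circ$. Apply Proposition~\ref{triple} and Lemma~\ref{gluing} over $K'$, with the same point $p$ and with $L_0$ the generic point of $\Theta^\circ$. Of the resulting data, the proof of Lemma~\ref{substitution} uses only the following:
\begin{itemize}
\item the embedding given by $\rho$, and the triple $\bg$ with $\fp^{m_0}\subseteq(g_1,g_2,g_3)\subseteq\fp$;
\item the extensions $\wL$ and $\mathcal P$ to $W$, and the sections $\lambda_i$, with $\lambda$ restricting to $\phi^{N_1}$;
\item the finitely many coefficients of $\lambda^D\ba$, $\lambda^D\bff^+$ and $\lambda^D\epsilon$, which are sections over $U$, and the identity \eqref{identity};
\item the properties (\ref{A}) and (\ref{B}) of the integer $c$.
\end{itemize}
These data are defined over a finitely generated $K$-subalgebra of $K'$ whose spectrum $\mathcal B$ dominates $\Theta^\circ$. After shrinking $\mathcal B$, the first three items specialize at every closed point of $\mathcal B$, with the same integers $e,m_0,n,h,N_1,D$ \cite[\S\S8--9]{EGA}.

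After shrinking further, one value of $c$ also serves for all closed points. For (\ref{A}), note that $\bigoplus_iH^0(W,\cO(i))$ is the unique finite module of depth two over $A/\fp^{(h)}$ that agrees with this ring away from the vertex. It spreads out to a module whose fibers have the same description, and the power of $\fn$ that kills the cokernel persists. For (\ref{B}), choose $l$ such that $H^1(C,\mathcal F\otimes H^l)=0$ for each of the vector bundles $\mathcal F$ that filter the ideal of $C$ in $W$. This is an open condition on $\mathcal B$. It implies (\ref{B}) for $c\ge l\delta+\operatorname{genus}(C)$, since every line bundle of at least that degree contains $H^l$.

The image of $\mathcal B$ contains a dense open subset of $\Theta^\circ$. So at some closed point of $\mathcal B$ the line bundle $L_0$ specializes to $\Pi^N$ with $N\ge EN_1+c$. Lemma~\ref{substitution}, applied to the specialized data, gives $f_1,f_2,f_3\in R$ with
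\[ (f_1,f_2,f_3)=JJ',\qquad J+J'=R,\qquad V(J)=Z. \]
Then $J=J^2+(f_1,f_2,f_3)$. By Boraty\'nski's theorem \cite{Bor}, if $J$ is an ideal of a polynomial ring over a field and $J/J^2$ is generated by $r$ elements, then $\ara(J)\le r$. Hence $Z$ is defined by three equations, and so is $V(I,T)$.
\end{proof}

\begin{corollary}\label{maincor}
Let $n\ge4$, and let $J$ be the homogeneous ideal of a smooth curve $C$ that lies in a three-dimensional linear subspace of $\PP^n_K$. Then $\ara(J)=\cd(J)$. The common value is $n-1$ if $C$ is connected, and $n$ otherwise.
\end{corollary}

\begin{proof}
Write $J=(I,T_1,\dots,T_{n-3})$, where $I$ is the ideal of $C$ in $\PP^3$. If $C$ is connected, Theorem~\ref{maintheorem} gives $\ara(J)\le n-1=\operatorname{ht}(J)$. If not, then $\cd(I)=\ara(I)=3$ by \cite{Har68,EE}. The K\"unneth formula then gives $\cd(J)=n$, and clearly $\ara(J)\le n$.
\end{proof}

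\section{Stability of arithmetic rank}\label{stability}

Adjoining a variable to an ideal raises its cohomological dimension by exactly one, and raises its arithmetic rank by at most one. By Theorem~\ref{maintheorem}, Question~\ref{mainqu}(\ref{qu-a}) is now equivalent to the following.

\begin{question}\label{qu-stable}
If $I\subseteq S$ is the ideal of a smooth connected curve in $\PP^3_K$, is $\ara\big(IS[T]+(T)\big)=\ara(I)+1$?
\end{question}

In particular, no lower bound for arithmetic rank that increases by one when a variable is adjoined can show that $\ara(I)=3$.

\begin{remark}
The variable $T$ serves to separate the branches of $C'$. Without it, the threefold containing the cone over $C$ would be $V(s)\subseteq\bA^4$, and the section $\phi$ would not descend to this threefold over the trisecant lines through $p$. We do not know how to avoid this. Connectedness enters through the point $p$: on a component of $C$ not containing $p$, the leading coefficient of $\phi^N$ would be a unit, and the section $\lambda$ would not exist.
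\end{remark}

The theorem also rules out any obstruction to Question~\ref{mainqu}(\ref{qu-a}) that is a property of the reduced cone shared by all reductions of complete intersections. Hartshorne and Polini \cite{HP} proposed another test: if $I$ is a set-theoretic complete intersection, then its top local cohomology module is \emph{quasi-cyclic}, that is, an increasing union of cyclic modules. After adjoining a variable, and disregarding the grading, every smooth connected curve passes this test.

\begin{corollary}\label{cor-ci}
Let $I\subseteq S$ be the ideal of a smooth connected curve in $\PP^3_K$. Then $S/I$ is the reduced ring of a complete intersection of codimension three in $\bA^5_K$. Moreover, $H^3_{(I,T)}(S[T])\cong H^2_I(S)\otimes_KH^1_{(T)}(K[T])$ is a quasi-cyclic $S[T]$-module.
\end{corollary}

\begin{proof}
Let $f_1,f_2,f_3$ generate $(I,T)$ up to radical. This ideal has height three, so the $f_i$ form a regular sequence at each point of its zero set, and the first statement follows. The isomorphism is the K\"unneth formula. The module is the direct limit of the cyclic modules $S[T]/(f_1^l,f_2^l,f_3^l)$, and the transition maps are injective.
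\end{proof}

\end{document}
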